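\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb, stmaryrd}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\def\ZZ{\mathbb{Z}}
\def\calO{\mathcal{O}}
\def\fp{\frac{1}{p}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\tO{\widetilde{\Omega}}
\def\tG{\widetilde{\Gamma}}
\def\tS{\widetilde{S}}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{A short proof of de Jong's theorem\\ for Frobenius modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $k$ be a field of characteristic $p>0$, with Cohen ring $W$.
Extending a theorem of de~Jong, Kedlaya showed that if a free Frobenius
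module over $W\llbracket t \rrbracket$ acquires an eigenvector of eigenvalue
$p^\ell$ over the $p$-adic completion of $W((t))$, then that eigenvector
already belongs to the module. We give a short proof, valid for every
Frobenius lift. Beyond basic facts about Witt vectors and local rings, it uses
only the Dieudonn\'e--Manin classification. Overconvergent rings, Dwork's
trick and analytic functions on discs play no part.
\end{abstract}

\section{Introduction: the theorems of de Jong and Kedlaya}

The extension theorem for homomorphisms of $p$-divisible groups in
characteristic $p$ rests on a descent theorem for $F$-crystals, due to de~Jong
\cite[Theorem~9.1]{bib:dej}. Kedlaya \cite[Theorem~1.2]{bib:ked} showed that
the connection can be omitted from the hypotheses, whatever lift of Frobenius
is used. In this note we give a much shorter proof of Kedlaya's theorem, and
hence of de~Jong's.

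We begin with the statement. Let $k$ be a field of characteristic $p>0$, and
let $W$ be a complete discrete valuation ring with uniformizer $p$ and residue
field $k$. Put $\Omega = W\llbracket t \rrbracket$, and write $\Gamma$ for the
$p$-adic completion of $\Omega[t^{-1}]$; this is a complete discrete valuation
ring with residue field $K = k((t))$. Let $q>1$ be a power of $p$. By a
\emph{Frobenius lift} we mean any ring endomorphism $\sigma$ of $\Omega$ with
$x^\sigma \equiv x^q \pmod{p}$ for all $x$. As $t^\sigma$ is a unit in
$\Gamma$, such a map extends uniquely to $\Gamma$.

A \emph{free $F$-module} over $\Omega$ is a finite free $\Omega$-module $M$
with a $\sigma$-linear map $F: M \to M$ whose matrix, in some basis, is
invertible over $\Omega[\fp]$. It is equivalent to ask that a power of $p$
kill the kernel and cokernel of the linearization $\sigma^* M \to M$.

\begin{theorem}[Kedlaya] \label{thm:main}
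Let $\sigma$ be any Frobenius lift and $M$ any free $F$-module over $\Omega$.
If $\ell \in \ZZ$, then every $\bv \in M \otimes_\Omega \Gamma$ with
$F\bv = p^\ell \bv$ belongs to $M$.
\end{theorem}

In \cite{bib:ked}, the field $k$ is algebraically closed and $\sigma$ is
required to preserve $W$; we will have no use for either assumption.
De~Jong's theorem is the case in which $M$ has a compatible connection and
$\bv$ is horizontal.

The earlier arguments known to us all follow the plan of \cite{bib:dej}.
(Besides \cite{bib:ked}, these include \cite{bib:thesis} and \cite{bib:mz},
which concern the lift $t \mapsto t^q$; on those two, see
\cite[Remark~5.8]{bib:ked}.) That plan passes through the subring $\Gamma_c$
of overconvergent elements of $\Gamma$, and has four main components:
\begin{enumerate}
\item[(a)] a descending slope filtration over a ring $\Gamma_{2,c}$ of
overconvergent Witt vectors \cite[Proposition~5.5]{bib:dej};
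\item[(b)] the linear disjointness of $\Gamma$ and $\Gamma_{2,c}$ over
$\Gamma_c$ \cite[Proposition~8.1]{bib:dej};
\item[(c)] the descent of sub-$F$-modules from $\Gamma_c$ to $\Omega$
\cite[Proposition~6.4]{bib:dej}, \cite[Theorem~3.4]{bib:ked};
\item[(d)] a splitting theorem for submodules of highest slope
\cite[Proposition~7.1]{bib:dej}.
\end{enumerate}
In \cite{bib:ked}, components (a), (b) and (d) are taken over from earlier
work. Most of the effort goes into (c), which calls for a general form of
Dwork's trick and a study of zeroes of analytic functions on annuli.

We retain de~Jong's idea of playing an eigenvector of highest slope against
linear disjointness (\cite[Corollary~8.2]{bib:dej}; see also
\cite[Section~4]{bib:full}), but make two changes. First, we carry it out
over $\Omega$ itself, using Witt vectors with integral coordinates in place of
overconvergent ones. This removes (c), and it replaces (a) and (b) by
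statements whose proofs involve no growth conditions. Second, we apply it to a
submodule of $(\Gamma/\Omega)[\fp]$ instead of $\Gamma[\fp]$. The outcome is
then a contradiction rather than a submodule to be split off, and this
removes (d).

The proof occupies Sections~\ref{sec:reductions}--\ref{sec:integral}, and
uses no result of the papers just cited. Section~\ref{sec:remarks} contains
some comparisons with \cite{bib:ked}.

\section{First reductions}
\label{sec:reductions}

Put $S = \Omega[\fp]$. The ring $\Omega$ is regular local of dimension $2$, so
$S$ is factorial of dimension $1$, and thus a principal ideal domain. Since
$\Omega/p\Omega \to \Gamma/p\Gamma$ is injective, we have
\begin{equation} \label{eq:cap}
S \cap \Gamma = \Omega
\end{equation}
inside the field $\Gamma[\fp]$.

Call an $S$-submodule $N$ of $\Gamma[\fp]$ \emph{admissible} if it is finitely
generated and equals the $S$-span of $N^\sigma = \{x^\sigma : x \in N\}$.
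If $N$ is admissible, then so is $N+S$.

\begin{lemma} \label{lem:free}
If $N$ is admissible and contains $S$, then $N/S$ is a free $S$-module.
\end{lemma}
\begin{proof}
It is enough to show that $N/S$ is torsion-free, that is, that
$N \cap \Frac S = S$. This intersection is a fractional ideal containing $1$,
so it equals $f^{-1}S$ for some $f \in \Omega \setminus p\Omega$. It is also
stable under $\sigma$, so $f/f^\sigma \in S$. Since $f^\sigma$ is a unit of
$\Gamma$, \eqref{eq:cap} gives $f/f^\sigma \in \Omega$. Writing a bar for
reduction modulo $p$, we find that $\bar{f}^{\,1-q} \in k\llbracket t
\rrbracket$. Hence $\bar{f}$ is a unit in $k\llbracket t \rrbracket$, and $f$
is a unit in $\Omega$.
\end{proof}

We will prove Theorem~\ref{thm:main} in the following form.

\begin{theorem} \label{thm:sub}
Every admissible submodule of $\Gamma[\fp]$ is contained in $S$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, fix a basis of $M$, let $A$ be the matrix of
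$F$, and view $\bv$ as a column vector over $\Gamma$. Then
$A\bv^\sigma = p^\ell \bv$. Since $A$ and $p^\ell$ are invertible over $S$,
the entries of $\bv$ and those of $\bv^\sigma$ span the same $S$-module, which
is therefore admissible. By Theorem~\ref{thm:sub} and \eqref{eq:cap}, the
entries of $\bv$ lie in $\Omega$.

\begin{remark}
Theorem~\ref{thm:sub} is a variant of the dual formulation
\cite[Theorem~2.5]{bib:ked}, which concerns a map $\phi: M \to \Gamma$ and
follows on taking $N = \phi(M)[\fp]$. It also shows directly that base change
of free $F$-modules from $\Omega$ to $\Gamma$ is fully faithful. Indeed, the
matrix $X$ of a morphism over $\Gamma$ satisfies $XA_1 = A_2X^\sigma$ with
$A_1, A_2$ invertible over $S$, so its entries span an admissible module.
\end{remark}

\section{The main argument}
\label{sec:main}

In this section we state three auxiliary results and derive
Theorem~\ref{thm:sub} from them. They are proved in the next two sections.

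We first introduce two larger rings. Let $L$ be an algebraic closure of $K$,
let $v_t$ be the extension to $L$ of the $t$-adic valuation, and let $\calO$
be its valuation ring. Both $\calO$ and $L$ are perfect. Form their rings of
Witt vectors, and put
\[
\tO = W(\calO), \qquad \tG = W(L), \qquad \tS = \tO[\tfrac{1}{p}].
\]
Let $\sigma$ act on these rings as the automorphism induced by
$x \mapsto x^q$. Each $x \in \tG$ has a unique expansion
$\sum_{i \geq 0} p^i [x_i]$ in Teichm\"uller lifts; we call the $x_i \in L$
the \emph{digits} of $x$. Thus $x \in \tO$ if and only if all of its digits
lie in $\calO$, and $x \in \tO + p^r\tG$ if and only if the first $r$ of them
do. In particular,
\begin{equation} \label{eq:cap2}
\tS \cap \tG = \tO.
\end{equation}

There is a $\sigma$-equivariant embedding $\Gamma \to \tG$ which lifts
$K \subset L$ and carries $\Omega$ into $\tO$. To construct it, take the
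direct limits of $\Omega$ and $\Gamma$ along $\sigma$, and complete them
$p$-adically. The resulting rings are $p$-torsion-free, and their reductions
modulo $p$ are the perfect closures of $k\llbracket t \rrbracket$ and $K$.
They are therefore the Witt rings of those perfect closures, and homomorphisms
between such rings are determined by their reductions modulo $p$
\cite[Chapter~II, \S\S5--6]{bib:serre}. Now apply the Witt functor to the
inclusions of the perfect closures in $\calO$ and $L$. From now on we regard
$\Gamma$ as a subring of $\tG$.

The first auxiliary result takes the place of (b).

\begin{prop} \label{prop:disjoint}
Elements of $\Gamma[\fp]$ which are linearly independent over $S$ remain
linearly independent over $\tS$ in $\tG[\fp]$.
\end{prop}

The second takes the place of (a). An integrality property of this kind is
alluded to, without proof, in the closing paragraph of \cite{bib:ked}.

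\begin{prop} \label{prop:eigen}
Let $n \geq 1$ and $B \in \GL_n(\tS)$, and define $F\bw = B\bw^\sigma$ for
$\bw \in \tG[\fp]^n$. Then there exist integers $m \geq 1$ and $a$, and a
nonzero $\bw \in \tO^n$, such that $F^m \bw = p^a \bw$.
\end{prop}

The third says that there are no such eigenvectors in $\tG[\fp]/\tS$.

\begin{lemma} \label{lem:scalar}
Let $m \geq 1$ and $a$ be integers. If $y \in \tG[\fp]$ satisfies
$y^{\sigma^m} - p^a y \in \tS$, then $y \in \tS$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Suppose that $N$ is admissible and not contained in $S$. Replacing $N$ by
$N+S$, we may assume that $N \supset S$. By Lemma~\ref{lem:free}, $N$ has a
basis $1, x_1, \dots, x_n$ over $S$, with $n \geq 1$. Define an $n \times n$
matrix $B$ over $S$ by
\[
x_j^\sigma \equiv \sum_i B_{ij} x_i \pmod{S}.
\]
By admissibility the $x_j^\sigma$ generate $N/S$, so $B \in \GL_n(S)$.

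For $\bw = (w_1, \dots, w_n) \in \tS^n$, put $F\bw = B\bw^\sigma$ and
$\phi(\bw) = \sum_i w_i x_i$. Then
\[
\phi(\bw)^\sigma = \sum_j w_j^\sigma x_j^\sigma
\equiv \sum_{i,j} B_{ij} w_j^\sigma x_i = \phi(F\bw) \pmod{\tS}.
\]
Choose $m$, $a$ and $\bw \neq 0$ as in Proposition~\ref{prop:eigen}, and put
$y = \phi(\bw)$. Iterating the last congruence gives
\[
y^{\sigma^m} \equiv \phi(F^m \bw) = p^a y \pmod{\tS},
\]
so $y \in \tS$ by Lemma~\ref{lem:scalar}. But now
\[
(-y) \cdot 1 + w_1 x_1 + \dots + w_n x_n = 0
\]
is a nontrivial linear relation over $\tS$ among $1, x_1, \dots, x_n$. This
contradicts Proposition~\ref{prop:disjoint}.
\end{proof}

\section{Some linear algebra: disjointness}
\label{sec:disjoint}

As in the proof of (b) given in \cite[Proposition~4.1]{bib:full}, we expand
the coefficients of a linear relation and then compare terms. Since there is
no overconvergence to preserve, any lifts of integral bases will serve for the
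expansion.

Recall that, because $K$ is complete, for every finite extension $L'$ of $K$
in $L$ (separable or not) the ring $\calO \cap L'$ is free of rank $[L':K]$
over $k\llbracket t \rrbracket$
\cite[Chapter~II, \S2, Proposition~3]{bib:serre}. If $L' \subseteq L''$ are
two such extensions, then $(\calO \cap L'')/(\calO \cap L')$ is torsion-free
and finitely generated, hence free. So every basis of $\calO \cap L'$ extends
to a basis of $\calO \cap L''$.

\begin{proof}[Proof of Proposition~\ref{prop:disjoint}]
Let $x_1, \dots, x_n \in \Gamma[\fp]$ be linearly independent over $S$, and
suppose that $\sum_i w_i x_i = 0$ with $w_i \in \tS$. After multiplying by
powers of $p$, we may assume that $x_i \in \Gamma$ and $w_i \in \tO$.

We construct finite extensions $K = L_0 \subseteq L_1 \subseteq \cdots$ in
$L$, of degrees $d_0, d_1, \dots$, together with elements $e_j \in \tO$ and
$c_{ij}^{(r)} \in \Omega$, such that for each $r \geq 0$ the reductions
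$\bar{e}_1, \dots, \bar{e}_{d_r}$ form a basis of $\calO \cap L_r$ over
$k\llbracket t \rrbracket$, and
\begin{equation} \label{eq:expand}
w_i \equiv \sum_{j=1}^{d_r} c_{ij}^{(r)} e_j \pmod{p^r \tO}
\qquad (i = 1, \dots, n).
\end{equation}
By convention, $c_{ij}^{(r)} = 0$ for $j > d_r$. Start with $e_1 = 1$ and
$c_{i1}^{(0)} = 0$. Given the data for $r$, write the left side of
\eqref{eq:expand} minus the right side as $p^r z_i$ with $z_i \in \tO$, and
put $L_{r+1} = L_r(\bar{z}_1, \dots, \bar{z}_n)$. Extend the basis of
$\calO \cap L_r$ to one of $\calO \cap L_{r+1}$, and lift the new members to
$\tO$. There are then $b_{ij} \in \Omega$ with
$z_i \equiv \sum_{j \leq d_{r+1}} b_{ij} e_j \pmod{p\tO}$, and we take
$c_{ij}^{(r+1)} = c_{ij}^{(r)} + p^r b_{ij}$. This completes the construction.
As $r \to \infty$, the $c_{ij}^{(r)}$ converge to elements
$c_{ij} \in \Omega$ with $c_{ij} \equiv c_{ij}^{(r)} \pmod{p^r\Omega}$.

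Substituting \eqref{eq:expand} into the given relation yields
\[
\sum_{j=1}^{d_r} \Bigl( \sum_i c_{ij}^{(r)} x_i \Bigr) e_j \in p^r \tG.
\]
Each inner sum must lie in $p^r\Gamma$. Otherwise, dividing by the largest
power of $p$ which divides all of them and reducing modulo $p$, we would get a
nontrivial relation over $K$ among the $\bar{e}_j$. Letting $r \to \infty$, we
obtain $\sum_i c_{ij} x_i = 0$ for every $j$, so all of the $c_{ij}$ vanish.
Thus $c_{ij}^{(r)} \in p^r\Omega$, and \eqref{eq:expand} shows that
$w_i \in p^r\tO$ for all $r$. Hence $w_i = 0$ for every $i$.
\end{proof}

\section{Some semilinear algebra: integrality}
\label{sec:integral}

We use the Dieudonn\'e--Manin classification in the following form (see
\cite{bib:manin}, and for general $q$, \cite{bib:katz} or
\cite[Theorem~14.6.3]{bib:book}). Recall that $\tG[\fp]$ is the fraction
field of the Witt ring of an algebraically closed field.

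\begin{theorem}[Dieudonn\'e--Manin] \label{thm:dm}
Let $F$ be a $\sigma$-linear bijection of a finite-dimensional vector space
over $\tG[\fp]$. Then there exist a basis $\bu_1, \dots, \bu_n$ and integers
$m \geq 1$ and $a_1, \dots, a_n$ such that $F^m \bu_i = p^{a_i} \bu_i$ for all
$i$.
\end{theorem}

The reason for Proposition~\ref{prop:eigen} is that $\sigma^{-1}$ divides the
order of a pole by $q$. For an eigenvector of highest slope, we can exploit
this repeatedly without accumulating powers of $p$ in the denominator.

\begin{proof}[Proof of Proposition~\ref{prop:eigen}]
Apply Theorem~\ref{thm:dm} to $F$, and number the basis so that $a = a_1$ is
the largest of the $a_i$. Multiplying the $\bu_i$ by a power of $p$, we may
assume that they lie in $\tG^n$. We will show that $\bw = \bu_1$ lies in
$\tO^n$. Put
\[
\Lambda = \tG \bu_1 + \dots + \tG \bu_n, \qquad
\Lambda^+ = \Lambda \cap \tS^n.
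\]
Then $p^c \tG^n \subseteq \Lambda \subseteq \tG^n$ for some $c \geq 0$, and
$\Lambda^+ \subseteq \tO^n$ by \eqref{eq:cap2}.

The $\sigma^{-m}$-linear map $G = p^a F^{-m}$ satisfies
$G\bu_i = p^{a - a_i}\bu_i$, so it fixes $\bw$ and maps $\Lambda$ into itself.
It also maps $\tS^n$ into itself, because $B \in \GL_n(\tS)$ and $\sigma$ is
bijective on $\tS$. Hence $G(\Lambda^+) \subseteq \Lambda^+$.

Fix $r \geq 1$. Multiplication by $[t]$ multiplies every digit by $t$, so for
a large enough integer $d$ we can write $[t^d]\bw = \by + \bz$ with
$\by \in \tO^n$ and $\bz \in p^{r+c}\tG^n \subseteq p^r\Lambda$. Here
$\by = [t^d]\bw - \bz$ also lies in $\Lambda$, so
\[
[t^d]\bw \in \Lambda^+ + p^r\Lambda.
\]
Applying $G^j$, we get
\[
[t^{d/q^{mj}}]\bw \in \Lambda^+ + p^r\Lambda \subseteq \tO^n + p^r\tG^n
\qquad \mbox{for all $j \geq 0$.}
\]
Thus if $\xi$ is one of the first $r$ digits of an entry of $\bw$, then
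$v_t(\xi) \geq -d/q^{mj}$ for all $j$, and so $\xi \in \calO$. As $r$ was
arbitrary, $\bw \in \tO^n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Suppose that $y \notin \tS$. The hypothesis is unaffected if we change $y$ by
an element of $\tS$ or multiply it by a power of $p$. Removing the terms of
its Teichm\"uller expansion which precede the first nonintegral digit, and
rescaling, we may therefore assume that $y \in \tG$ and $v_t(\bar{y}) < 0$.

Put $z = y^{\sigma^m} - p^a y$ if $a \geq 0$, and
$z = p^{-a} y^{\sigma^m} - y$ if $a < 0$. Then $z \in \tS \cap \tG = \tO$.
However, $\bar{z}$ equals
\[
\bar{y}^{q^m}, \qquad \bar{y}^{q^m} - \bar{y}, \qquad \mbox{or} \qquad
-\bar{y}
\]
according as $a>0$, $a=0$ or $a<0$. In each case $v_t(\bar{z}) < 0$, a
contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:sub}, and with it that of
Theorem~\ref{thm:main}.

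\section{Comparison with some counterexamples}
\label{sec:remarks}

We end with three examples which show how the argument relates to
\cite{bib:ked}.

\begin{remark}
By \cite[Proposition~6.1]{bib:ked}, Theorem~\ref{thm:main} becomes false when
$\Omega$ and $\Gamma$ are replaced by $W(k\llbracket t \rrbracket)$ and
$W(k((t)))$. Proposition~\ref{prop:eigen} and Lemma~\ref{lem:scalar} do not
involve $\Omega$, and a linear relation of the sort they produce is visible in
that example. In the notation used there, the fixed vector has entries
$p^2d^\sigma$ and $d$, and one has
$b^\sigma d - b \cdot p^2 d^\sigma \in \ZZ_p$ with
$b \in W(k\llbracket t \rrbracket)$. The particular ring $\Omega$ matters in
Lemma~\ref{lem:free} and Proposition~\ref{prop:disjoint}, which turn such a
relation into a contradiction.
\end{remark}

\begin{remark}
The second of the two changes described in the introduction depends on the
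first, because Lemma~\ref{lem:scalar} has no overconvergent analogue. For
$t^\sigma = t^q$, the series $y = \sum_{i \geq 0} p^i t^{-q^i}$ satisfies
$y - py^\sigma = t^{-1} \in \Gamma_c$, yet it is not overconvergent.
\end{remark}

\begin{remark}
We have bypassed the descent of submodules \cite[Theorem~3.4]{bib:ked}, and do
not reprove it. One step toward it needs amending for general $\sigma$. As
stated, \cite[Lemma~5.6]{bib:ked} (with $x = g = 1$) would imply that
$y^\sigma = py$ has no nonzero solution in the Robba ring. But
$y = \log(1+t)$ is a solution when $t^\sigma = (1+t)^p - 1$, as is noted at
the end of the same section of \cite{bib:ked}. The proof given here shows that
Theorem~\ref{thm:main} is unaffected.
\end{remark}

\end{document}
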